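\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\an{{\rm an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vor}{Vor}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{quest}[theor]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exam}[theor]{Example}

\begin{document}

\title{Semistable models of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1998 K\"unnemann showed that an abelian variety with semi-abelian reduction acquires a proper semistable model over some finite extension of the ground field. We decide whether this extension is needed. It is: in every dimension $g\ge2$ there are principally polarized abelian varieties with split toric reduction which have no semistable model that is a scheme, even after an unramified extension. For $g=2$ this happens for an explicit Jacobian over $\Q$. On the other hand, when the reduction is split, a semistable algebraic space always exists, and a strictly semistable scheme exists over every extension of ramification index greater than $\sqrt g$. For Jacobians every ramified extension suffices. When the reduction is not split, even an algebraic space may require an extension of arbitrarily large degree.
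\end{abstract}

\maketitle

\section{Introduction}

\subsection{The semistable model problem}
Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$ and residue field $k$. For an abelian variety $A$ over $K$ the words ``semistable reduction'' have two meanings. The first is Grothendieck's: the identity component of the special fiber of the N\'eron model is an extension of an abelian variety by a torus. We call this \emph{semi-abelian} reduction, and we call it \emph{split} if the torus is split. The second makes sense for any smooth proper variety: there is a proper model over $R$ which is \'etale locally smooth over $\Spec(R[t_0,\dots,t_r]/(t_0\cdots t_r-\pi))$.

The second condition implies the first, by the monodromy criterion of \cite[Exp.~IX]{SGA7}. The converse holds for elliptic curves. Moreover, by \cite{DM} a curve of genus at least two has a semistable model over $R$ as soon as its Jacobian has semi-abelian reduction. This leads to the following question, which to our knowledge has remained open.

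\begin{quest}\label{quest}
Does an abelian variety with semi-abelian reduction have a semistable model over $R$? If not, how large an extension of $K$ is needed?
\end{quest}

\subsection{Previous works}
Mumford \cite{Mumford} and Faltings and Chai \cite{FC} constructed proper models of $A$ from periodic polyhedral decompositions. K\"unnemann \cite{Kunnemann} used this method to obtain a projective regular model over $R$, whose special fiber may be non-reduced. With the help of the subdivision theorem of \cite{KKMS} he also obtained a projective semistable model over a finite extension of $K$. The result is still used in this form, with an unspecified extension; see for example \cite[\S3]{HHZ}.

Several weaker kinds of models are known to exist over $R$ itself. Bellardini and Smeets \cite{BS} constructed projective log smooth models whenever $A$ is cohomologically tame. In residue characteristic zero, Koll\'ar \cite[Theorem~42]{Kollar} showed that the reduction is semi-abelian exactly when the special fiber of a minimal model is reduced and defines a log canonical pair. Alexeev and Nakamura \cite{AN} studied the models attached to Delaunay decompositions. These models are often singular, but this does not exclude that another model, possibly far from minimal, is semistable.

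Models in the category of algebraic spaces were attached to periodic fans by Kajiwara, Kato and Nakayama \cite{KKN}. For good reduction of K3 surfaces, it is known that neither algebraic spaces nor unramified extensions can be avoided, see \cite{Matsumoto} and \cite{LM}.

\subsection{Main results}
Our main result is Theorem~\ref{mainth}, which treats split reduction in all characteristics. For a totally degenerate abelian variety with Picard number one and trivial component group, it says that a semistable \emph{scheme} model exists if and only if the Delaunay decomposition is a unimodular triangulation. Hence the answer to the first part of Question~\ref{quest} is negative in every dimension $g\ge2$ and over every $K$, see Corollary~\ref{countercor}. The Jacobian of
\[
y^2=x^5+2x^4-10x^3+4x^2+6
\]
is a counterexample over $\Q_3$, see Example~\ref{jacexam}.

The same theorem addresses the second part of the question. A semistable algebraic space exists with no extension, and a strictly semistable scheme exists over every extension of ramification index $e>\sqrt t$, where $t$ is the toric rank. The first of these two statements may be familiar to experts in view of \cite{KKN}. For $t=2,3$ the second reads $e\ge2$, which is optimal.

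In Section~\ref{moresec} we show that for non-split reduction the necessary degree is unbounded as the dimension grows, even for algebraic spaces (Theorem~\ref{nonsplitth}). We also deduce a criterion in terms of torsion points (Theorem~\ref{torsionth}), and prove that for Jacobians of any genus the optimal condition is $e\ge2$, with a projective model (Theorem~\ref{jacth}). For general abelian varieties we do not know whether $\sqrt t$ can be replaced by a constant, and we do not claim that our scheme models are projective.

Both directions rest on the fact that being a scheme, unlike being projective, is a condition on one simplex at a time. To construct models, we triangulate along a Korkine--Zolotarev flag using the chimney construction of \cite{HPPS}. Each simplex is then small enough to occur in some projective model, and we glue open parts of these models. To exclude models, we take an affine neighborhood of a deepest point of the special fiber. Its complement defines a theta function, and the concavity of the valuation of that function forces the point to correspond to a whole Delaunay cell.

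\section{Periodic decompositions}

\subsection{Uniformization and Mumford's construction}

\subsubsection{Terminology}
A \emph{model} of $A$ is a proper flat algebraic space over $R$ with generic fiber $A$. It is \emph{semistable} if it is \'etale locally smooth over $\Spec(R[t_0,\dots,t_r]/(t_0\cdots t_r-\pi))$. This can be checked on the $\pi$-adic completion. A semistable scheme is \emph{strictly semistable} if the irreducible components of its special fiber are smooth.

Analytic spaces are those of Berkovich \cite{Ber90}. The valuation $v$ is normalized by $v(\pi)=1$, and $v_z(f)$ denotes the valuation of a function $f$ at a point $z$. A simplex is \emph{unimodular} for a lattice if its vertices are lattice points and its edges at one vertex form part of a basis.

\subsubsection{Raynaud's uniformization}\label{unifsec}
Let $A$ have dimension $g$ and split semi-abelian reduction of toric rank $t\ge1$. We use the following facts from \cite{BL}.

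There is an extension $0\to T\to G\xrightarrow{p} B\to0$ over $R$, where $T$ is a split torus of rank $t$ and $B$ is an abelian scheme, and a subgroup $Y\subset G(K)$ such that $A^\an=G_K^\an/Y$. The quotient map is a topological covering and a local isomorphism. Let $M$ and $N$ be the character and cocharacter lattices of $T$. Trivializing $G$ locally over $B$ and taking valuations of characters defines a map $\trop\colon G_K^\an\to N_\R$. It identifies $Y$ with a sublattice of finite index in $N$, and $N/Y$ is the component group of the N\'eron model.

An ample line bundle $L$ on $A$ pulls back to $p^*H$, where $H$ is ample on $B$. An element $y\in Y$ changes the valuations of sections of $p^*H$ by a function of $x\in N_\R$ of the form
\begin{equation}\label{cocycle}
b(y,x)+Q(y)+l(y).
\end{equation}
Here $b$ is a positive definite rational symmetric form on $N_\R$, $Q(x)=\frac12b(x,x)$, and $l$ is a rational linear form. We fix $L$ and regard $N_\R$ as a Euclidean space by means of $b$.

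An extension of $K$ of ramification index $e$ replaces the pair $Y\subseteq N$ by $eY\subseteq N$. If one keeps the old normalization of the valuation, it is replaced by $Y\subseteq\frac1eN$ instead.

\begin{defin}
A \emph{periodic decomposition} is a locally finite $Y$-invariant complex of rational polytopes with support $N_\R$. It is \emph{polarized} if its maximal cells are the domains of linearity of a convex piecewise affine function $\varphi$ with rational coefficients, such that $\varphi-Q$ is the sum of a $Y$-periodic function and a linear one.
\end{defin}

For example, the largest convex function that agrees with $Q$ on $N$ polarizes the \emph{Delaunay decomposition} of $N$. Its cells are the convex hulls of the sets of points of $N$ at which $Q$ plus some affine function attains its minimum over $N$.

\subsubsection{Models attached to decompositions}\label{modelsec}
For a rational polytope $\sigma\subset N_\R$ put
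\[
U_\sigma=\Spec\bigl(R[\pi^a\chi^m:\ a\in\Z,\ m\in M,\ a+\langle m,\cdot\rangle\ge0\text{ on }\sigma]\bigr).
\]
For a complex $\cC$ the schemes $G\times^TU_\sigma$ with $\sigma\in\cC$ glue to an $R$-scheme $P_\cC$ with generic fiber $G_K$. If $\cC$ is a periodic decomposition, then $Y$ acts on $P_\cC$, freely on the special fiber. The reduced components of that fiber correspond to the vertices of $\cC$, and they are bundles of proper toric varieties over $B_k$. We write $\widehat P_\cC$ for the $\pi$-adic completion.

\begin{theor}[Mumford's construction, {\cite{Mumford}, \cite[Ch.~III]{FC}, \cite{Kunnemann}}]\label{mumfordth}
If $\cC$ is polarized, then $\widehat P_\cC/Y$ is the completion of a projective model $X_\cC$ of $A$. If $\cC'$ is a polarized refinement of $\cC$, then the natural map $P_{\cC'}\to P_\cC$ induces a morphism of models $X_{\cC'}\to X_\cC$.
\end{theor}

The cited sources put additional conditions on $\cC$ for other purposes, so we recall the argument. The quotients of $P_\cC\otimes R/\pi^n$ by $Y$ are proper algebraic spaces. Add a linear function to $\varphi$ so that $\varphi(x+y)-\varphi(x)$ equals \eqref{cocycle}, and pass to a power of $L$ so that $\varphi$ has integral coefficients. Twisting $p^*H$ by the toric line bundle defined by $\varphi$ gives a $Y$-equivariant line bundle on $P_\cC$. On each component of the special fiber it is ample relative to $B_k$, and the direct images of its powers are sums of line bundles algebraically equivalent to powers of $H$. So it is ample on each component, and it descends to an ample bundle on the quotient. Grothendieck's existence theorem algebraizes the quotient and the morphisms, and GAGA identifies the generic fiber with $A$.

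For a $Y$-invariant subcomplex $\cS\subseteq\cC$, let $X_\cC(\cS)$ be the open subscheme of $X_\cC$ consisting of $A$ and the image of the special fiber of $P_\cS$. Its preimage in $X_{\cC'}$ is $X_{\cC'}(\cS')$, where $\cS'$ consists of the cells of $\cC'$ lying in the support $|\cS|$.

\begin{rem}\label{semirem}
If $\sigma$ is a unimodular $t$-simplex, then the barycentric coordinates of $\sigma$ give $t+1$ monomials which generate $\cO(U_\sigma)$, and the only relation is that their product is $\pi$. Hence a model with completion $\widehat P_\cT/Y$ is semistable whenever $\cT$ is a unimodular triangulation. Suppose in addition that no two vertices of a simplex are congruent modulo $Y$. Then each component of the special fiber of $P_\cT$ is disjoint from its translates, so the components of the quotient are smooth.
\end{rem}

\subsection{Statement of the main result}

\begin{theor}\label{mainth}
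Let $A$ be an abelian variety over $K$ of dimension $g$ with split semi-abelian reduction of toric rank $t\ge1$.

(i) $A$ has a semistable model over $R$.

(ii) If $Y\subseteq nN$ for an integer $n>\sqrt t$, then $A$ has a model which is a strictly semistable scheme. In particular, such a model exists over every finite extension of $K$ of ramification index greater than $\sqrt t$.

(iii) Assume that $t=g$, that $Y=N$, and that $A$ has geometric Picard number one. Then the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has a semistable model which is a scheme;
\item[(b)] $A$ has a projective semistable model;
\item[(c)] the Delaunay decomposition of $N$ is a unimodular triangulation.
\end{itemize}
\end{theor}

The model in (a) is not assumed to be minimal or to arise from Mumford's construction.

\begin{cor}\label{countercor}
For every $K$ and every $g\ge2$ there is a principally polarized abelian variety of dimension $g$ over $K$, with split toric reduction, which has no semistable scheme model over any complete discretely valued extension of $K$ of ramification index one.
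\end{cor}

\begin{proof}
The group $1+\pi R$ is uncountable and its torsion is countable, so it has infinite rank. Hence there is a symmetric $g\times g$ matrix $(q_{ij})$ over $K^\times$ such that $v(q_{ij})=\delta_{ij}$ and the entries with $i\le j$ are multiplicatively independent. Let $Y\subset(K^\times)^g$ be generated by its rows. Then $A^\an=T_K^\an/Y$ is principally polarized, $Y=N=\Z^g$, and $b$ is the standard inner product.

The geometric N\'eron--Severi group consists of the homomorphisms $\lambda\colon Y\to M$ for which $\chi^{\lambda(y)}(y')$ is symmetric in $y$ and $y'$, see \cite[Ch.~6]{FvdP}. By the independence of the $q_{ij}$, the matrix $C$ of such a $\lambda$ makes $SC$ symmetric for every symmetric matrix $S$. Thus $C$ is scalar and the Picard number is one. The Delaunay cells are unit cubes, so (c) fails. An extension of ramification index one changes none of these data.
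\end{proof}

\subsection{Some reductions}
We now reduce parts (i) and (ii) to a statement about Euclidean lattices.

\subsubsection{Gluing projective models}

\begin{prop}\label{glueprop}
Let $\cT$ be a periodic decomposition, each maximal cell of which is a cell of some polarized decomposition. Then $\widehat P_\cT/Y$ is the completion of a model of $A$ which is a scheme.
\end{prop}

\begin{proof}
Choose representatives $\sigma_1,\dots,\sigma_s$ of the maximal cells modulo $Y$, and polarized decompositions $\cC_i$ with $\sigma_i\in\cC_i$. The faces of the $Y$-translates of $\sigma_i$ form a subcomplex $\cS_i$ of both $\cT$ and $\cC_i$. Put $V_i=X_{\cC_i}(\cS_i)$.

Let $\cC_{ij}$ be the coarsest common refinement of $\cC_i$ and $\cC_j$. It is polarized by the average of the two convex functions. The complex $\cS_{ij}=\cS_i\cap\cS_j$ is a subcomplex of $\cC_i$ and of $\cC_j$, hence also of $\cC_{ij}$. Put $W_{ij}=X_{\cC_{ij}}(\cS_{ij})$. The morphism $W_{ij}\to X_{\cC_i}(\cS_{ij})$ is an isomorphism on generic fibers and on completions. So it is \'etale, radicial and surjective, that is, an isomorphism. In this way $W_{ij}$ is an open subscheme of both $V_i$ and $V_j$.

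These identifications respect the open subschemes attached to $\cS_i\cap\cS_j\cap\cS_h$. They satisfy the cocycle condition because they restrict to the identity on the schematically dense open subscheme $A$. Hence the $V_i$ glue to an irreducible flat $R$-scheme $X$ of finite type, with generic fiber $A$ and completion $\widehat P_\cT/Y$.

Since $\cS_i$ and $\cS_j$ are subcomplexes of $\cT$, we have $|\cS_i|\cap|\cS_j|=|\cS_{ij}|$. Therefore $W_{ij}$ is the whole preimage of $V_i\times_RV_j$ under the proper morphism $X_{\cC_{ij}}\to X_{\cC_i}\times_RX_{\cC_j}$. So the immersion $W_{ij}\to V_i\times_RV_j$ is closed, and $X$ is separated.

The special fiber of $X$ is covered by the images of finitely many proper varieties, so it is proper. As $R$ is complete, $X$ is the disjoint union of a proper $R$-scheme and a scheme with empty special fiber, by \cite[\S5.5]{EGA3}. Since $X$ is irreducible and its special fiber is non-empty, $X$ is proper.
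\end{proof}

\subsubsection{Small simplices}
The \emph{Voronoi cell} of a lattice $\Lambda\subset N_\R$ is
\[
\Vor(\Lambda)=\{x:\ 2b(x,y)\le b(y,y)\text{ for all }y\in\Lambda\}.
\]
It can only grow when $\Lambda$ is replaced by a sublattice, and $\Vor(n\Lambda)=n\Vor(\Lambda)$.

\begin{lem}\label{celllem}
A rational $t$-simplex $\sigma$ that lies in the interior of a translate of $\Vor(Y)$ is a cell of a polarized decomposition.
\end{lem}

\begin{proof}
Say $\sigma$ lies in the interior of $c+\Vor(Y)$. We may take $c$ rational. Let $\beta_0,\dots,\beta_t$ be the barycentric coordinates of $\sigma$, and put $\psi=\max(0,-\beta_0,\dots,-\beta_t)$. This is a convex function whose zero set is $\sigma$. For a rational $\varepsilon>0$ define
\[
\varphi(x)=\max_{y\in Y}\bigl(Q(x)-Q(x-c-y)+\varepsilon\psi(x-y)\bigr).
\]
Each term is convex and piecewise affine. Locally only finitely many terms matter, because $Q$ grows quadratically and $\psi$ linearly. The function $\varphi-Q$ is $Y$-periodic, so the domains of linearity of $\varphi$ are bounded and define a polarized decomposition.

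On a small compact neighborhood of $\sigma$ there are constants $\delta,C>0$ with
\[
Q(x-c-y)-Q(x-c)\ge\delta|y|^2,\qquad \psi(x-y)-\psi(x)\le C|y|
\]
for all $y\in Y$. If $\varepsilon$ is small, the maximum on this neighborhood is therefore attained at $y=0$. There $\varphi$ is an affine function plus $\varepsilon\psi$, so $\sigma$ is a domain of linearity.
\end{proof}

\subsubsection{Reduction to lattices}
The following proposition will be proved in \S\ref{shortsec}.

\begin{prop}\label{shortprop}
A Euclidean lattice $N$ of rank $t$ has an $N$-invariant unimodular triangulation $\cT$ of $N_\R$ with the following properties.
\begin{enumerate}
\item Every simplex lies in a translate of $\sqrt t\,\Vor(N)$.
\item For $n\ge2$, no two vertices of a simplex are congruent modulo $nN$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainth}(i) and (ii)]
Let $\cT$ be as in Proposition~\ref{shortprop}. In (ii), the set $\sqrt t\,\Vor(N)$ lies in the interior of $n\Vor(N)\subseteq\Vor(Y)$. By Lemma~\ref{celllem} and Proposition~\ref{glueprop}, there is a scheme model with completion $\widehat P_\cT/Y$. Since $n\ge2$, it is strictly semistable by Remark~\ref{semirem}.

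For (i), choose an integer $n>\sqrt t$ and let $A'$ be the finite \'etale cover of $A$ with analytification $G_K^\an/nY$. By what we have just shown, the abelian variety $A'$ has a semistable scheme model $X'$ with completion $\widehat P_\cT/nY$. The finite group $Y/nY$ acts on this completion. As $X'$ is proper, the action algebraizes, and on $A'$ it is the action by translations. It is also free on the special fiber, because it freely permutes the strata, which correspond to the simplices of $\cT$ modulo $nY$. Hence the quotient of $X'$ by $Y/nY$ is a proper algebraic space with an \'etale cover by $X'$. It is a semistable model of $A$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Short unimodular triangulations}\label{shortsec}
We use a Korkine--Zolotarev flag, see \cite{LLS}. Put $N_1=N$. Given $N_i$, let $u_i$ be a shortest non-zero vector of $N_i$, and let $N_{i+1}$ be the orthogonal projection of $N_i$ along $u_i$. Then $u_1,\dots,u_t$ is an orthogonal basis of $N_\R$. Write $x=\sum_i\xi_i(x)u_i$.

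Let $y\in N$ be non-zero, and let $h$ be the largest index with $\xi_h(y)\ne0$. For $i\le h$ the image of $y$ in $N_i$ is non-zero, and its image in $N_h$ is $\xi_h(y)u_h$. Hence
\begin{equation}\label{kz}
|u_i|\le|y|\ \text{ for } i\le h,\qquad\text{and}\qquad \xi_h(y)\in\Z.
\end{equation}

The next lemma is a periodic form of the triangulation of chimneys in \cite{HPPS}.

\begin{lem}\label{chimneylem}
There is an $N$-invariant unimodular triangulation of $N_\R$ such that each $\xi_i$ varies by at most $1$ on each simplex.
\end{lem}

\begin{proof}
We argue by induction on $t$, the case $t=0$ being trivial. Let $\cT'$ be such a triangulation for $N_2$. Order $N$ lexicographically by $(\xi_1,\dots,\xi_t)$. This order is invariant under translations.

Let $\tau\in\cT'$ have $m$ vertices, and list the points of $N$ lying over these vertices in increasing order as $(p_j)_{j\in\Z}$. Between $p_j$ and $p_j+u_1$ there is exactly one point over each of the other vertices. So $p_{j+m}=p_j+u_1$, and $\conv(p_j,\dots,p_{j+m-1})$ is the graph $\xi_1=f_j$ of an affine function $f_j$ on $\tau$. The difference $f_{j+1}-f_j$ is a barycentric coordinate of $\tau$, and $f_{j+m}=f_j+1$. The region between the graphs of $f_j$ and $f_{j+1}$ is the simplex $\conv(p_j,\dots,p_{j+m})$. These simplices triangulate $\tau+\R u_1$.

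The vertex sets of the faces of this triangulation are the finite sets $S$ of lattice points over the vertices of $\tau$ that satisfy $\max S\le\min S+u_1$. This description is compatible with passing to faces of $\tau$ and with translations by $N$. So we obtain an $N$-invariant triangulation of $N_\R$. Each maximal simplex has an edge $u_1$ and projects onto a unimodular simplex of $\cT'$, hence it is unimodular. On it $\xi_1$ varies by $1$, and the other coordinates vary by at most $1$ by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shortprop}]
Take the triangulation of Lemma~\ref{chimneylem}. Each simplex lies in a translate of the box defined by $|\xi_i|\le\frac12$ for all $i$. For $x$ in this box and $0\ne y\in N$, the first part of \eqref{kz} and the Cauchy--Schwarz inequality give
\[
2b(x,y)\le\sum_{i\le h}|\xi_i(y)|\,|u_i|^2\le|y|\sum_{i\le h}|\xi_i(y)|\,|u_i|\le\sqrt t\,|y|^2 .
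\]
This proves (1). By the second part of \eqref{kz}, a non-zero vector of $nN$ has a coordinate of absolute value at least $n$. This proves (2).
\end{proof}

\subsection{Tubes in semistable models}\label{tubesec}
In this subsection $k$ is algebraically closed and $t=g$, so that $A^\an=T_K^\an/Y$. Let $X$ be any semistable model of $A$, and let $P$ be a closed point of its special fiber. The completed local ring at $P$ has the form
\[
\widehat\cO_P=R[[t_0,\dots,t_r,s_1,\dots,s_{g-r}]]/(t_0\cdots t_r-\pi).
\]
The \emph{tube} $Z$ of $P$ is the generic fiber of its formal spectrum. It is defined by $v(t_j)>0$, $v(s_i)>0$ and $t_0\cdots t_r=\pi$, and it has a natural map to $A^\an$. If $X$ is a scheme, this map identifies $Z$ with the open set of points that reduce to $P$, see \cite[\S1]{Ber96}.

The following lemma is a local form of the fact that tropicalization is affine on the faces of a skeleton, compare \cite{Ber99} and \cite{Gubler}.

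\begin{lem}\label{tubelem}
(i) For every invertible analytic function $f$ on $Z$ there are integers $a_j$ such that $v_z(f)=\sum_ja_jv_z(t_j)$ for all $z\in Z$.

(ii) The map $Z\to A^\an$ has a lift $\iota\colon Z\to T_K^\an$, unique up to translation by $Y$. For each lift there are unique $n_0,\dots,n_r\in N$ such that
\[
\trop(\iota(z))=\sum_{j=0}^r v_z(t_j)\,n_j\qquad\text{for all }z\in Z.
\]
\end{lem}

\begin{proof}
Expand $f$ as a Laurent series in $t_1,\dots,t_r$ and a power series in the $s_i$. The minimum of the valuations of its terms is a concave piecewise affine function of the valuations of the variables. If it were not affine, then two terms would attain the minimum at some rational point, and $f$ would have a zero. So a single term dominates throughout. This term does not involve the $s_i$, because $f$ does not vanish where all $s_i$ are zero. Its coefficient has integral valuation and $\sum_jv_z(t_j)=1$, which gives (i).

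The space $Z$ deformation retracts onto the product of an open simplex and half-open intervals, see \cite[\S6.1]{Ber90}. So it is contractible, and the lift exists. Now apply (i) to the pullbacks of the characters. The $n_j$ are unique because $(v_z(t_j))_j$ ranges over the whole open standard simplex.
\end{proof}

\subsection{Proof of Theorem~\ref{mainth}(iii)}
The implication (c)$\Rightarrow$(b) follows from Theorem~\ref{mumfordth} and Remark~\ref{semirem}, and (b)$\Rightarrow$(a) is trivial. Let $X$ be a semistable scheme model. Embed $R$ in a complete discrete valuation ring with the same uniformizer and an algebraically closed residue field. This preserves the hypotheses and the lattice data, so we may assume that $k$ is algebraically closed.

For $x\in N_\R$ let $\eta_x\in T_K^\an$ be the Gauss point, given by
\[
v_{\eta_x}\Bigl(\sum_m c_m\chi^m\Bigr)=\min_m\bigl(v(c_m)+\langle m,x\rangle\bigr).
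\]
The map $x\mapsto\eta_x$ is a continuous $Y$-equivariant section of $\trop$. For a non-zero analytic function $f$ on $T_K^\an$, the function $x\mapsto v_{\eta_x}(f)$ is finite and concave.

Call $x$ \emph{generic} if $1$ and the coordinates of $x$ in a basis of $N$ are linearly independent over $\Q$. In this case $\eta_x$ is the only point over $x$. Its completed residue field has residue field $k$ and value group $\Gamma_x=\Z+\langle M,x\rangle$, which has rank $g+1$. We fix a generic point $x$ and show that the Delaunay cell containing it is a unimodular simplex. Since generic points are dense, this will prove (c).

\medskip
\emph{Step 1: The simplex of a deepest point.}
The image of $\eta_x$ in $A^\an$ reduces to a closed point $P$ of $X$. Let $Z$ be the tube of $P$. The preimage of $Z$ in $T_K^\an$ is a disjoint union of open copies of $Z$, and we identify $Z$ with the copy that contains $\eta_x$. Let $n_0,\dots,n_r$ be as in Lemma~\ref{tubelem}, and put $\lambda_j=v_{\eta_x}(t_j)\in\Gamma_x$. Then
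\[
1=\sum_j\lambda_j,\qquad x=\sum_j\lambda_jn_j,
\]
so the $\lambda_j$ generate $\Gamma_x$. As $r\le g$, it follows that $r=g$ and that the $\lambda_j$ form a basis of $\Gamma_x$. The vectors $(1,n_j)$ form the matrix that expresses another basis of $\Gamma_x$ in this one. Hence $\sigma=\conv(n_0,\dots,n_g)$ is a unimodular simplex.

The set $\trop(Z)$ is the interior of $\sigma$. In particular, $\eta_{x'}\in Z$ for every generic point $x'$ of $\sigma$.

\medskip
\emph{Step 2: A theta function.}
Here we use that $X$ is a scheme. Choose an affine open neighborhood $U$ of $P$. The complement of the non-empty affine open set $U_K$ in $A$ is the support of a non-zero effective divisor $D$. Since the Picard number is one, the class of $D$ is $\kappa$ times the class of $L$ for some rational $\kappa>0$.

By \cite[Ch.~6]{FvdP}, the pullback of $D$ to $T_K^\an$ is the divisor of a theta function $\theta$. The functional equation of $\theta$ shows that the concave function $F(x')=v_{\eta_{x'}}(\theta)$ satisfies
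\[
F(x'+y)=F(x')-\kappa\, b(y,x')-\kappa\, Q(y)-l_D(y)\qquad(y\in Y)
\]
for some linear form $l_D$. Since $Y=N$, the function $F$ agrees on $N$ with $-\kappa Q$ plus an affine function.

The tube $Z$ maps into $U_K^\an$, so $\theta$ is invertible on $Z$. By Lemma~\ref{tubelem}(i), Step 1 and continuity, $F$ agrees on $\sigma$ with an affine function $F_0$. The convex function $F_0-F$ vanishes on the full-dimensional set $\sigma$, so it is non-negative everywhere. On $N$ it equals $\kappa Q$ plus an affine function. Hence its zeros in $N$ are the vertices of a Delaunay cell $C\supseteq\sigma$, and by convexity it vanishes on all of $C$. Thus $F$ is affine on $C$.

\medskip
\emph{Step 3: The whole cell reduces to $P$.}
Let $f\in\cO(U)$ be non-zero, and let $h(x')$ be the valuation at $\eta_{x'}$ of the pullback of $f$. For large $n$ the function $f\theta^n$ is analytic on $T_K^\an$, so $h+nF$ is concave on $N_\R$. Therefore $h$ is continuous, and by Step 2 it is concave on $C$.

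We have $h\ge0$ at the generic points of $\sigma$, because their Gauss points lie in $Z$. By continuity $h(n_0)\ge0$. The function $h$ is periodic under $Y=N$, so $h\ge0$ at all vertices of $C$, and hence on $C$. If $f$ vanishes at $P$, then also $h(x)>0$, and concavity gives $h>0$ on the interior of $C$.

So for every interior point $x'$ of $C$, the valuation $v_{\eta_{x'}}$ is non-negative on $\cO(U)$ and positive on the maximal ideal of $P$. In other words, the image of $\eta_{x'}$ reduces to $P$. These Gauss points form a connected subset of the preimage of the tube, and this subset contains $\eta_x$. Hence it lies in $Z$. Applying $\trop$, we find that the interior of $C$ lies in $\sigma$. Thus $C=\sigma$, as required.\qed

\begin{rem}
The assumption on the Picard number cannot be dropped. Let $E$ be the Tate curve with parameter $\pi$. For the product polarization of $E\times E$ the Delaunay cells are squares. However, $E\times E$ also has a polarization with quadratic form $x_1^2+x_1x_2+x_2^2$, and this one yields a projective semistable model.
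\end{rem}

\section{More results on semistable models}\label{moresec}

\subsection{Non-split reduction}
By Theorem~\ref{mainth}(i), an abelian variety with semi-abelian reduction has a semistable model over the unramified extension that splits its torus. We now show that some extension is needed in general, and that its degree cannot be bounded independently of the dimension.

\begin{theor}\label{nonsplitth}
Assume that $k$ is finite, and let $n>1$ be a squarefree integer. There is an abelian variety $A$ over $K$ with toric reduction such that $n$ divides the degree of every finite extension $K'/K$ over which $A$ has a semistable model.
\end{theor}

\begin{proof}
Let $E$ be the Tate curve with parameter $\pi$. For a prime $\ell$ let $N_\ell=\Z[\zeta]$, where $\zeta$ is a primitive root of unity of order $\ell^2$. Let $A_\ell$ be the twist of $E\otimes_\Z N_\ell$ by the unramified character that sends Frobenius to $\zeta$. Put $A=\prod_{\ell\mid n}A_\ell$.

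Suppose that $A$ has a semistable model over an extension $K'$ whose degree is prime to some prime $\ell\mid n$. Then the ramification index $e$ and the residue degree of $K'/K$ are both prime to $\ell$. Normalize the valuation for $K'$, and pass to the completed maximal unramified extension $\breve K'$. We obtain a semistable model $X$ with a semilinear action of the Frobenius $\Phi$ of $K'$.

Over $\breve K'$ we have $A^\an=T^\an/Y$, where $T={\bf G}_m\otimes N$, the lattice $N$ is the direct sum of the lattices attached to the primes dividing $n$, and $Y=\pi\otimes N$. The action of $\Phi$ lifts to $T^\an$. On the summand $N_\ell$ the lift induces multiplication by a primitive root of unity $\gamma$ of order $\ell^2$.

Choose $\varpi$ with $\varpi^\ell=\pi$, and extend $\Phi$ to $\breve K'(\varpi)$ by fixing $\varpi$. Put
\[
w=\frac{\ell}{1-\gamma}\in N_\ell,\qquad a=\varpi\otimes w\in T(\breve K'(\varpi)).
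\]
Let $\widetilde\Phi$ be the above lift of $\Phi$, followed by translation by $\pi\otimes1\in Y$, where $1\in N_\ell$. Since $\gamma w+\ell=w$, it fixes $a$. On $N_\ell\otimes\R$ it induces the affine map $\alpha(x')=\gamma x'+e$, which has order $\ell^2$ and fixes
\[
x=\trop(a)=\frac e{1-\gamma}.
\]
The element $1-\gamma$ generates the prime of $N_\ell$ above $\ell$, and $\ell\nmid e$. Hence $x\notin N_\ell$.

The image of $a$ in $A$ is fixed by $\Phi$ and extends uniquely to an integral point of $X$. So it defines a $\Phi$-fixed closed point $P$ of $X$, and a $\Phi$-fixed point $z$ of the tube $Z$ of $P$. Take the lift $\iota$ with $\iota(z)=a$, and let $n_0,\dots,n_r$ be as in Lemma~\ref{tubelem}. The maps $\iota\circ\Phi$ and $\widetilde\Phi\circ\iota$ lift the same map and agree at $z$, so they are equal. Also, $\Phi$ permutes $t_0,\dots,t_r$ up to units of $\widehat\cO_P$. It follows that $\alpha$ permutes the projections $\bar n_0,\dots,\bar n_r$ of the $n_j$ to $N_\ell$.

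The numbers $v_z(t_j)$ are positive multiples of $1/\ell$ with sum $1$. Hence $r+1\le\ell$. The orbit of $\bar n_0$ under $\alpha$ therefore has size $1$ or $\ell$, and so $\alpha^\ell$ fixes $\bar n_0$. But $\gamma^\ell-1$ is invertible on $N_\ell\otimes\R$, so $x$ is the only fixed point of $\alpha^\ell$. Thus $x=\bar n_0\in N_\ell$, a contradiction.
\end{proof}

For $n=2$ the variety $A$ is a surface.

\subsection{Applications}

\subsubsection{Torsion points}
Raynaud's criterion \cite[Exp.~IX, 4.7]{SGA7} says that $A$ has semi-abelian reduction if its $n$-torsion is rational for some $n\ge3$ invertible in $k$. It has the following counterpart for proper models.

\begin{theor}\label{torsionth}
Let $A$ be an abelian variety of dimension $g$ over $K$. Let $n\ge3$ be invertible in $k$, with $n>\sqrt g$. If all $n$-torsion points of $A$ are rational over $K$, then $A$ has a model over $R$ which is a strictly semistable scheme.
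\end{theor}

\begin{proof}
The reduction is semi-abelian, and we may assume that it is not good. The uniformization exists over an unramified extension, and the Galois group of $K$ acts on $Y\subseteq N$ through a finite quotient. The Galois module $Y/nY$ is a quotient of $A[n]$, so it is trivial. Since $n\ge3$, Minkowski's lemma shows that the action on $Y$, and hence on $N$, is trivial. So the reduction is split.

For $y\in Y$ choose $a\in G(\overline K)$ with $na=y$. The image of $a$ in $A$ is an $n$-torsion point, hence rational. Therefore $a\in G(K)$, and $y=n\trop(a)\in nN$. Now apply Theorem~\ref{mainth}(ii).
\end{proof}

\subsubsection{Jacobians}
For Jacobians the bound does not depend on the dimension. The decomposition into cubes used below goes back to Oda and Seshadri \cite{OS}.

\begin{theor}\label{jacth}
Let $J$ be the Jacobian of a smooth projective curve over $K$ that has a semistable model, and assume that the reduction of $J$ is split. Then $J$ has a projective strictly semistable model over every finite extension of $K$ of ramification index $e\ge2$.
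\end{theor}

\begin{proof}
We may assume that the reduction is not good. Let $S$ be the set of edges of the geometric dual graph of the semistable model, which is regular, and orient them. By \cite[Exp.~IX, \S12]{SGA7} we may identify $M$ with the lattice of cycles in $\Z^S$. If $\rho\colon\Z^S\to N$ is the dual surjection, then $Y=\rho(M)$, and for the principal polarization $b(\rho y,\rho\xi)=\sum_sy_s\xi_s$ for $y\in M$ and $\xi\in\R^S$.

The images $\rho(s)$ of the edges form a unimodular system. That is, the minimal linear relations among them have coefficients $\pm1$, and every basis of $N_\R$ among them is a basis of $N$. By Theorem~\ref{mumfordth} and Remark~\ref{semirem}, it suffices to find a polarized triangulation which is unimodular for $\frac1eN$ and has no edge with endpoints congruent modulo $Y$.

Choose $c\in\Q^S$ so that no non-empty sum $\sum\pm c_s$ over distinct edges lies in $\frac1{2e}\Z$. Let $\omega_s\colon\R\to\R$ be the piecewise affine interpolation of $\frac12\xi^2+c_s\xi$ at the points of $\frac1e\Z$, and put
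\[
\varphi(x)=\min\Bigl\{\sum_s\omega_s(\xi_s):\ \xi\in\R^S,\ \rho(\xi)=x\Bigr\}.
\]
This function is convex. For $y\in M$ we have $\varphi(x+\rho y)-\varphi(x)=b(\rho y,x)+Q(\rho y)+\sum_sc_sy_s$, so $\varphi$ defines a polarized decomposition.

For $m\in M_\R$, the cell on which $\varphi-m$ is minimal is the image under $\rho$ of $\prod_sI_s$, where $I_s$ is the set of minima of $\omega_s(\xi)-m_s\xi$. Each $I_s$ is a point of $\frac1e\Z$ or a segment between two consecutive such points. In the second case $m_s-c_s\in\frac1{2e}\Z$. A relation $\sum\pm\rho(s)=0$ among edges of the second kind would give $\sum\pm m_s=0$, contrary to the choice of $c$. Hence every maximal cell is a unit cube for some basis of $\frac1eN$. Since $e\ge2$, its vertices are distinct modulo $N$, and therefore modulo $Y$.

Order the finitely many $Y$-orbits of vertices and pull them one after another. Each cell contains at most one vertex of a given orbit. So each step is obtained by lowering the convex function on that orbit by a small constant, and the decomposition stays polarized. In the end every cube carries a pulling triangulation. Such a triangulation is unimodular, because a vertex of a cube has lattice distance one from each facet not containing it.
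\end{proof}

The condition $e\ge2$ is necessary already in genus two.

\begin{exam}\label{jacexam}
Let $J$ be the Jacobian of the curve $y^2=f(x)$ over $\Q$, where
\[
f=x^5+2x^4-10x^3+4x^2+6 .
\]
The polynomial $f$ is Eisenstein at $2$. By Descartes' rule and the inequalities $f(0)>0>f(3/2)$, it has exactly three real roots. So its Galois group is $S_5$. By Zarhin's theorem \cite{Zarhin} the geometric endomorphism ring of $J$ is then $\Z$, and hence the geometric Picard number is one.

We have $f\equiv x^2(x-1)^2(x+1)\pmod 3$, while $f(0)=6$ and $f(1)=3$. Therefore the usual projective model of the curve over $\Z_3$ is regular, and its special fiber is an irreducible rational curve with two nodes. The dual graph has one vertex and two loops. Over an unramified extension that splits the torus we thus have $Y=N=\Z^2$ with the standard inner product, and the Delaunay cells are squares.

By Theorem~\ref{mainth}(iii), $J$ has no semistable scheme model over $\Q_3$ or over any unramified extension of it, although the curve has one over $\Z_3$.
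\end{exam}

\end{document}
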